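\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\ep}{\epsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Extreme class numbers]{The largest and smallest class numbers of finite Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{number of conjugacy classes, Chevalley groups, almost simple groups, generating function}
\subjclass[2020]{20G40, 20E45, 05A15}

\begin{abstract}
For every rank $r$ and every prime power $q$, we determine the largest and the smallest number of conjugacy classes of a finite Chevalley group of rank $r$ over $\F_q$, allowing twisted groups and all isogeny types. The minimum is attained by $PGL(r+1,q)$. The maximum is attained by $Sp(2r,q)$, except that $G_2(q)$ and $F_4(q)$ take its place when $q$ is even and $r=2$ or $4$. This gives the optimal constants $15.178\ldots$ and $29.123\ldots$ in the Fulman--Guralnick bounds $27.2q^r$ and $q^r+68q^{r-1}$. We also replace their bound $100q^r$ for almost simple groups by the optimal bound $15.178\ldots q^r$.
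\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Estimates for sums over the characters of a finite group $X$ often begin with a bound for its number $k(X)$ of conjugacy classes. For groups of Lie type, of rank $r$ over $\F_q$, it matters that the constants do not depend on $r$. The main steps toward such bounds were the following.
\begin{enumerate}
\item Wall \cite{W}, Lusztig \cite{Lz}, Andrews \cite{An} and Macdonald \cite{M} found generating functions for the class numbers of many classical groups. Spin groups are studied in \cite{Lz2}, and the exceptional groups are tabulated by L\"ubeck \cite{Lu}.
\item Liebeck and Pyber \cite{LP} proved the general bound $(6q)^r$. Maslen and Rockmore \cite{MR} proved that $k(GL(n,q))\le q^n$ and $k(GU(n,q))\le 8.26q^n$.
\item Fulman and Guralnick \cite[Theorem 1.1]{FG} proved, for all isogeny types, that
\[ q^r<k(G^F)\le \min\{27.2q^r,\ q^r+68q^{r-1}\}. \]
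For almost simple groups they obtained $100q^r$ \cite[Corollary 1.2]{FG}.
\end{enumerate}
The bounds of \cite{FG} are, to our knowledge, still the best general ones. See \cite{LOST,GG} for applications and \cite{FGS} for a recent Lie algebra analogue. Here we solve the underlying extremal problem for each pair $(r,q)$.

Throughout, $G$ is a simple algebraic group of rank $r$ over $\overline{\F}_p$, of any isogeny type, and $F$ is a Steinberg endomorphism of $G$. We let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. So $q$ is a power of $p$, except for the Suzuki and Ree groups, where $q^2$ is an odd power of $p$.

\begin{theorem}\label{main}
Suppose that $G^F$ is not a Suzuki or Ree group.
\begin{enumerate}
\item $k(G^F)\ge k(PGL(r+1,q))\ge q^r+q^{r-1}$.
\item $k(G^F)\le k(Sp(2r,q))$, with equality only if $G^F\cong Sp(2r,q)$, unless $q$ is even and $G^F$ is one of
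\[ G_2(q),\quad F_4(q),\quad SU(3,2),\quad SL(3,4). \]
In these cases $k(G^F)-k(Sp(2r,q))$ is $5$, $q+12$, $5$, $1$ respectively.
\end{enumerate}
\end{theorem}

To state the numerical consequences, set
\[
c(q)=\prod_{i\ge1}\frac{(1+q^{-i})^4}{1-q^{-i}}\quad (q \text{ odd}),\qquad
c(q)=\prod_{i\ge1}\frac{1-q^{-4i}}{(1-q^{2-4i})(1-q^{-i})^2}\quad (q\text{ even}).
\]
It is shown in \cite{FG} that $c(q)$ is the limit of $k(Sp(2r,q))/q^r$ as $r\to\infty$. One has
\[ c(2)=15.178\ldots,\qquad \beta:=3(c(3)-1)=29.123\ldots. \]

\begin{cor}\label{constants}
Let $G$ and $F$ be arbitrary.
\begin{enumerate}
\item $k(G^F)<c(2)q^r$.
\item $k(G^F)<q^r+\beta q^{r-1}$.
\item $G^F$ has fewer than $\beta q^{r-1}$ non-semisimple classes.
\item For a fixed prime power $q$, the supremum of $k(G^F)/q^r$ over all $G$ and $F$ is $c(q)$, unless $q\ge16$ is even. In that case it is $1+2/q+8/q^2$.
\end{enumerate}
The constants in (1), (2) and (3) are best possible.
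\end{cor}

Fulman and Guralnick remark, without proof, that the right constant in (1) is about $15.2$. They give this constant for the simply connected groups and the simple groups, and they give the constant $30$ in (2) for the simple groups. Since every $F$-stable class of $G$ meets $G^F$, part (1) also improves their bound for the number of $F$-stable classes; we do not claim optimality for that count.

The constant in (1) survives when outer automorphisms are added.

\begin{theorem}\label{almost}
Let $X$ be an almost simple group whose socle is of Lie type, with rank $r$ and parameter $q$. Then $k(X)<c(2)q^r$, and this constant is best possible. In fact $k(X)\le 15q^r$ unless $X=Sp(2r,2)$.
\end{theorem}

For the upper bounds we write the known generating functions as theta series times a common product, and compare the theta series term by term. Changing the isogeny type costs roughly the square root of the class number, and we show that this loss never closes the gap. The lower bound comes from a count of Deligne--Lusztig characters that does not depend on the isogeny type.

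Section \ref{cosets} collects facts about cosets and isogenies. Section \ref{classical} compares the classical groups with $Sp(2r,q)$, and includes an exact formula for every isogeny type in type A. Section \ref{exceptional} treats the exceptional groups and Section \ref{lower} proves the lower bound. In Section \ref{proofs} we deduce Theorem \ref{main} and Corollary \ref{constants}, and then pass to almost simple groups.

\section{Cosets and Isogenies}\label{cosets}

If $x$ acts on a finite group $N$ by an automorphism, let $k_x(N)$ be the number of $x$-stable classes of $N$. The next lemma is standard. Part (1) is due to Gallagher \cite{Ga}, part (2) combines \cite[Lemma 2.2]{FG} with Brauer's permutation lemma, and parts (3) and (4) follow by counting orbits.

\begin{lemma}\label{basic}
Let $N$ be a normal subgroup of a finite group $X$, and let $x\in X$.
\begin{enumerate}
\item $k(X)\le k(N)k(X/N)$.
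\item $k_x(N)$ equals the number of $N$-classes in $xN$, and also the number of $x$-stable irreducible characters of $N$.
\item Suppose that $|X:N|=2$ and $x\notin N$, and let $\sigma$ be the number of classes of $X$ that split into two classes of $N$. Then $2k(N)=k(X)+3\sigma$ and $2k(X)=k(N)+3k_x(N)$.
\item If $N=\langle z\rangle$ has order $2$, and $\zeta$ is the number of classes $\C$ of $X$ with $z\C=\C$, then $2k(X/N)=k(X)+\zeta$.
\end{enumerate}
\end{lemma}

Let $\tilde G$ be the simply connected cover of $G$, and put $S=\tilde G^F/Z(\tilde G^F)$.

\begin{lemma}\label{isog}
\begin{enumerate}
\item $k(G^F)\le |Z(\tilde G^F)|\,k(S)$.
\item Suppose that $S$ is simple and $S\le H\le\Inndiag(S)$. There is an $F$-stable subgroup $K\le Z(\tilde G)$ such that $H$ is a quotient of $(\tilde G/K)^F$. It is stable under every Steinberg endomorphism of $\tilde G$ that commutes with $F$ and normalizes $H$.
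\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\tilde G^F$ in $G^F$ is normal and is a central extension of $S$. Since $|G^F|=|\tilde G^F|$, two applications of Lemma \ref{basic}(1) give (1).

For (2), write $Z=Z(\tilde G)$. An element of $\Inndiag(S)$ is induced by some $g\in\tilde G$ with $g^{-1}F(g)\in Z$. The map $g\mapsto g^{-1}F(g)$ induces an isomorphism $\Inndiag(S)/S\to Z/[Z,F]$. Take $K$ to be the preimage in $Z$ of the subgroup corresponding to $H/S$. Then $(\tilde G/K)^F$ induces exactly $H$ on $S$. The last assertion holds because the construction is canonical.
\end{proof}

We also need Shintani descent for two endomorphisms; see \cite[Theorem 2.1]{Ha}.

\begin{lemma}\label{shintani}
If $F$ and $F'$ are commuting Steinberg endomorphisms of $G$, then $k_{F'}(G^F)=k_F(G^{F'})\le k(G^{F'})$.
\end{lemma}

\begin{proof}
Count the $G$-orbits of commuting pairs in $GF\times GF'$. By the Lang--Steinberg theorem the first entry can be taken to be $F$. So the orbits correspond to the $G^F$-classes in $G^FF'$, and there are $k_{F'}(G^F)$ of these. Now interchange $F$ and $F'$.
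\end{proof}

\section{Class numbers of the classical groups}\label{classical}

Write $s_r=k(Sp(2r,q))$. After setting up the generating functions in Subsection \ref{prelim}, we bound $k(G^F)$ by $s_r$ one family at a time.

\subsection{Preliminaries}\label{prelim}

We write $[t^n]U$ for the coefficient of $t^n$ in a power series $U$, and $U\succeq U'$ if $U-U'$ has non-negative coefficients. Put
\[
E(t)=\prod_{i\ge1}(1-t^i),\qquad \theta(t)=\sum_{j\in\Z}t^{j^2},\qquad \psi(t)=\sum_{j\ge0}t^{j(j+1)/2}.
\]
By Euler's pentagonal number theorem, the coefficients of $E$ are $0$ or $\pm1$. We use the following classical identities \cite[Chapter 16, Entries 22 and 25]{Be}:
\begin{gather*}
\psi(t)=\frac{E(t^2)^2}{E(t)},\qquad \theta(-t)=\frac{E(t)^2}{E(t^2)},\qquad \theta(t)=E(t^2)\prod_{i\text{ odd}}(1+t^i)^2,\\
\psi(t)^2=\theta(t)\psi(t^2),\qquad \theta(t)=\theta(t^4)+2t\psi(t^8),\qquad \theta(t)^2=\theta(t^2)^2+4t\psi(t^4)^2.
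\end{gather*}
Define
\[
P(t)=\prod_{i\ge1}\frac1{1-qt^i},\quad A(t)=\frac{P(t)}{E(t)}=\sum_n a_nt^n,\quad B(t)=\frac{P(t)}{E(t)^2}=\sum_n b_nt^n.
\]
The product expansions show that for $j\ge1$
\begin{equation}\label{positive}
(1-t^j)A\succeq0,\qquad (1-t^j)B\succeq0,\qquad (1-t^j)^2B\succeq 0,
\end{equation}
and that
\begin{equation}\label{growth}
a_n\ge qa_{n-1},\qquad b_n\ge qb_{n-1}.
\end{equation}
We use \eqref{growth} constantly. The first values of $b_n$ are $b_0=1$, $b_1=q+2$ and
\[ b_2=q^2+3q+5,\quad b_3=q^3+3q^2+8q+10,\quad b_4=q^4+3q^3+9q^2+18q+20. \]

Table 1 lists the formulas of \cite[Theorems 3.12, 3.13, 3.16, 3.17, 3.22]{FG}, which rest on \cite{W,Lz,An}. We have rewritten them using the identities above. In each row the class number is the coefficient of $t^r$. (For even $q$, our $\Omega^\pm$ is called $SO^\pm$ in \cite{FG}.)

\medskip
\centerline{{\sc Table 1}\quad Generating functions}
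\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|}\hline
Group & $q$ & Series\\ \hline\hline
$Sp(2r,q)$ & even & $\psi(t^2)A(t)$\\ \hline
$Sp(2r,q)$ & odd & $\psi(t)^2B(t)$\\ \hline
$SO(2r+1,q)$ & odd & $\psi(t^2)^2B(t)$\\ \hline
$\Omega^\pm(2r,q)$ & even & $\frac14\bigl(\theta(t)+3\theta(-t)\bigr)A(t)\pm E(t)A(t^2)$\\ \hline
$SO^\pm(2r,q)$ & odd & $\frac14\bigl(\theta(t)^2+3\theta(-t)^2\bigr)B(t)\pm E(t)A(t^2)$\\ \hline
\end{tabular}
\end{center}
\medskip

Expanding the first row gives, for even $q$,
\begin{equation}\label{seven}
\begin{gathered}
s_2=q^2+2q+3,\qquad s_4=q^4+2q^3+6q^2+9q+7,\\
s_6=q^6+2q^5+6q^4+12q^3+22q^2+26q+17.
\end{gathered}
\end{equation}
Since $\psi(t)^2/E(t)\succeq\psi(t^2)$, these polynomials are lower bounds for $s_2,s_4,s_6$ when $q$ is odd. The second row gives, for odd $q$,
\begin{equation}\label{sodd}
s_2=q^2+5q+10,\qquad s_4=q^4+5q^3+16q^2+39q+51.
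\end{equation}

\begin{lemma}\label{mono}
The sequence $s_r/q^r$ increases strictly to $c(q)$. With $x=1/q$, one has $c(q)=\psi(x^2)/E(x)^2$ for even $q$ and $c(q)=\psi(x)^2/E(x)^3$ for odd $q$. Similarly $a_r/q^r$ increases to $E(x)^{-2}$.
\end{lemma}

\begin{proof}
The series $(1-qt)\sum_r s_rt^r$ has positive coefficients, and the numbers $s_r/q^r$ are its partial sums at $t=x$. The value of $(1-qt)P(t)$ at $t=x$ is $1/E(x)$. The same argument applies to $A$.
\end{proof}

Numerically, $c(3)<10.71$, $c(4)<2.25$, $c(5)<3.33$ and $c(9)<1.84$.

The error terms in odd characteristic will all be handled by one estimate.

\begin{lemma}\label{small}
Let $q\ge3$ and $U\succeq0$. Then
\[ [t^r]\,U(t^2)\psi(t)B(t^2)\le 1.34\,U(1/3)\,b_{\lfloor r/2\rfloor}. \]
\end{lemma}

\begin{proof}
Write $\psi(t)=\psi_0(t^2)+t\psi_1(t^2)$, so that $\psi_0(t)=1+t^3+t^5+\cdots$ and $\psi_1(t)=1+t+t^7+\cdots$. If $r=2m+i$ with $i\in\{0,1\}$, the left side is $[t^m]U\psi_iB$. As $b_{m-j}\le3^{-j}b_m$, this is at most $U(1/3)\psi_i(1/3)b_m$. Finally $\psi_i(1/3)<1.34$.
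\end{proof}

The values we need are
\[ \psi(1/3)<1.372,\quad \psi(1/9)<1.113,\quad \theta(1/3)<1.692,\quad \theta(1/9)<1.223. \]

\subsection{Linear and unitary groups}\label{typeA}

Let $n=r+1$. A group of type $A_r$ is $G=SL_n/\mu_m$ with $m\mid n$. Put $\ep=1$ if $F$ is split and $\ep=-1$ otherwise. Write $GL^+=GL$ and $GL^-=GU$, and set
\[ v^\ep_n=k(GL^\ep(n,q))/(q-\ep). \]
Let $Z$ be the group of $(q-\ep)$th roots of unity in $\overline{\F}_p$.

A class of $GL^\ep(n,q)$ is determined by its Jordan form. We record this by a sequence $(f_1,f_2,\ldots)$ of monic polynomials, where the roots of $f_i$ are the eigenvalues of the blocks of size $i$. The conditions are that $\sum i\deg f_i=n$, and that the roots of each $f_i$ are nonzero and are permuted by $a\mapsto a^{\ep q}$. In degree $j\ge1$ there are $q^{j-1}$ such polynomials for each value in $Z$ of the product of the roots. Hence
\begin{equation}\label{vsum}
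v^\ep_n=\sum_{\nu\vdash n}(q-\ep)^{\delta(\nu)-1}q^{\ell(\nu)-\delta(\nu)},
\end{equation}
where $\nu$ has $\ell(\nu)$ parts, of $\delta(\nu)$ different sizes. In particular $v_n^+\le v_n^-$.

Let $\phi$ be Euler's function, and define $\phi_2$ by $\sum_{d\mid j}\phi_2(d)=j^2$. The cases $m=1$ and $m=n$ of the next result are due to Macdonald \cite{M}.

\begin{prop}\label{formulaA}
For $G=SL_n/\mu_m$,
\[ k(G^F)=\sum_{d\mid(n/m,\,q-\ep)}\ \sum_{e\mid(m,\,q-\ep)}\phi_2(d)\,\phi(e)\,v^\ep_{n/de}. \]
\end{prop}

\begin{proof}
Let $L=(GL^\ep(n,q)\times Z)/\{(z,z^m):z\in Z\}$, and define a surjection $\Delta:L\to Z$ by $\Delta(g,\lambda)=\det(g)\lambda^{-n/m}$. The same construction for $GL_n\times GL_1$ has kernel $SL_n/\mu_m$. By Lang's theorem for $GL_1$, it follows that $G^F\cong\ker\Delta$.

The character group of $Z$ acts on the irreducible characters of $L$ by multiplication. An orbit whose stabilizer has order $j$ has size $|Z|/j$, and lies over exactly $j$ irreducible characters of $G^F$. Therefore
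\[ k(G^F)=\frac1{|Z|}\sum_{d\mid q-\ep}\phi_2(d)N_d, \]
where $N_d$ is the number of irreducible characters of $L$ fixed by a character $\alpha$ of $Z$ of order $d$.

Now $N_d$ is the trace of multiplication by $\alpha\circ\Delta$ on class functions. So it is also the sum of $\alpha\circ\Delta$ over the classes of $L$. These classes are the $Z$-orbits on pairs $(\C,\lambda)$, with $\C$ a class of $GL^\ep(n,q)$ and $\lambda\in Z$. By the orbit counting lemma,
\[ N_d=\frac1{|Z|}\sum_{\lambda\in Z}\alpha(\lambda)^{-n/m}\sum_{z\in Z,\ z^m=1}\ \sum_{z\C=\C}\alpha(\det\C). \]
This vanishes unless $d\mid n/m$, which we now assume. It remains to show that the innermost sum is $k(GL^\ep(n/de,q))$ when $z$ has order $e$.

We have $z\C=\C$ exactly when each $f_i(y)$ has the form $h_i(y^e)$. Then $(h_i)$ is a class $\C'$ of $GL^\ep(n/e,q)$, and $\det\C=(-1)^{n-n/e}\det\C'$. The sign is killed by $\alpha$, because if $d$ is even then so are $n$ and $n/e$. Fix the degrees of the $h_i$. The product of the roots of a nonconstant $h_i$ is uniformly distributed on $Z$, and enters $\det\C'$ with exponent $i$. So the only contribution comes from classes $\C'$ whose block sizes are all divisible by $d$. Each of these contributes $1$, and there are $k(GL^\ep(n/de,q))$ of them.
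\end{proof}

\begin{lemma}\label{vbound}
For $r\ge 0$, $v^\ep_{r+1}\le a_r-qa_{r-2}$, where $a_j=0$ for $j<0$.
\end{lemma}

\begin{proof}
Let $R=(1-t)(1-qt)A=\prod_{i\ge2}(1-t^i)^{-1}(1-qt^i)^{-1}$. Sorting \eqref{vsum} by the smallest part $j$ of $\nu$ gives
\[ \sum_{r\ge0}v^-_{r+1}t^r=\sum_{j\ge1}\frac{t^{j-1}}{1-qt^j}\prod_{i>j}\frac{1+t^i}{1-qt^i}
\preceq\frac{R}{1-qt}+\sum_{j\ge2}t^{j-1}R=(1-qt^2)A. \qedhere \]
\end{proof}

\begin{theorem}\label{thmA}
Let $G$ have type $A_r$.
\begin{enumerate}
\item $k(G^F)<s_r$ unless $G^F$ is $SL(2,q)$, $SU(3,2)$ or $SL(3,4)$. The last two groups have $16$ and $28$ classes.
\item If $q\le3$, then $k(G^F)<7.5q^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n=2$, the only group other than $SL(2,q)=Sp(2,q)$ is $PGL(2,q)$ with $q$ odd. It has $q+2<q+4=s_1$ classes. So in (1) assume that $n\ge3$.

The coefficients in Proposition \ref{formulaA} add up to
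\[ w=(n/m,q-\ep)^2(m,q-\ep)\le n^2. \]
Put $j=2$ if $q$ is odd and $j=3$ if $q$ is even. Every term other than $v_n^\ep$ has $de\ge j$. Thus Lemma \ref{vbound} gives
\begin{equation}\label{Aest}
k(G^F)\le a_{n-1}-qa_{n-3}+(w-1)a_{\lfloor n/j\rfloor-1}.
\end{equation}

Suppose that $q$ is odd. Since $\psi(t)^2/E(t)\succeq1+3t+5t^2$, we have $s_r\ge a_{n-1}+3a_{n-2}+5a_{n-3}$. Hence
\[ s_r-k(G^F)\ge\bigl((4q+5)q^{\lceil n/2\rceil-2}-(n^2-1)\bigr)a_{\lfloor n/2\rfloor-1}. \]
This is positive, as $17\cdot3^{\lceil n/2\rceil-2}>n^2-1$ for $n\ge3$.

Suppose that $q$ is even. Then $s_r\ge a_{n-1}+a_{n-3}$, so it is enough to have
\[ (q+1)q^{n-2-\lfloor n/3\rfloor}>w-1. \]
This is clear if $w=1$, and in particular if $n=4$. It follows from $w\le n^2$ if $q\ge4$ and $n\ge5$, or if $q\ge8$ and $n=3$. If $q=2$ and $w>1$, then $3\mid n$ and $w\le27$. The left side is then $12>8\ge w-1$ for $n=6$, and at least $48$ for $n\ge9$.

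There remain $n=3$ and $q\in\{2,4\}$, where $s_2=11$ and $27$. Here $v_3^+=q^2+q$ and $v_3^-=q^2+q+2$. If $3\mid q-\ep$, Proposition \ref{formulaA} adds $8$ for $m=1$ and $2$ for $m=3$; otherwise it adds nothing. This proves (1).

For (2), note that $s_6/2^6=477/64<7.5$ when $q=2$, and $s_4/3^4=528/81<7.5$ when $q=3$. By (1) and Lemma \ref{mono}, we may assume that $n\ge8$ if $q=2$ and $n\ge6$ if $q=3$.

If $q=2$, then $v_j^\ep<5.51\cdot2^{j-1}$ by \cite{MR}. The terms with $de>1$ require $3\mid n$, so that $n\ge9$. Their coefficients total at most $10$ for $de=3$ and $16$ for $de=9$. Thus
\[ k(G^F)/2^r<5.51(1+10\cdot2^{-6}+16\cdot2^{-8})<7.5. \]
If $q=3$, then $a_r<3.19\cdot3^r$ by Lemma \ref{mono}, and \eqref{Aest} gives
\[ k(G^F)/3^r<3.19\bigl(1+(n^2-1)3^{-\lceil n/2\rceil}\bigr)\le3.19\cdot62/27<7.5. \qedhere \]
\end{proof}

\subsection{Symplectic groups}\label{symp}

If $q$ is even and $G$ has type $B_r$ or $C_r$, then $G^F\cong Sp(2r,q)$. So let $q$ be odd.

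We recall Wall's description \cite{W} of the classes in the isometry group of a nondegenerate symplectic or quadratic space. The class of $g$ corresponds to a triple $(\mathbf f,g_+,g_-)$.
\begin{itemize}
\item $\mathbf f=(f_1,f_2,\ldots)$ records, as in Subsection \ref{typeA}, the Jordan blocks with eigenvalue other than $\pm1$. Each $f_i(y)$ equals $y^jh_i(y+y^{-1})$, where $h_i\in\F_q[y]$ is monic of some degree $j$ and $h_i(\pm2)\ne0$.
\item $g_\pm$ is the isometry class of the unipotent map $\pm g$ on the generalized $\pm1$-eigenspace. It is given by the number $m_i$ of blocks of each size $i$, together with a nondegenerate quadratic form of dimension $m_i$ for each $i$ of one parity. This parity is even for symplectic spaces and odd for quadratic spaces. For $i$ of the other parity, $m_i$ is even.
\end{itemize}
Each triple occurs for exactly one isometry type of space.

Let $t$ record half the dimension. The polynomials $h_i$ are counted by $(1-t)^2/(1-qt)$. Those whose roots are stable under negation are the polynomials $h(y^2)$ and $yh(y^2)$ with $h(4)\ne0$, and they are counted by $(1+t)(1-t^2)/(1-qt^2)$. Taking products over $i$, we obtain the following series:
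\begin{equation}\label{fseries}
\begin{array}{ll}
\text{all }\mathbf f: & E(t)^2P(t);\\[2pt]
\mathbf f\text{ with }f_i=1\text{ for odd }i: & E(t^2)^2P(t^2);\\[2pt]
\mathbf f\text{ stable under negation}: & \psi(t)P(t^2).
\end{array}
\end{equation}

\begin{theorem}\label{thmC}
Let $q$ be odd and let $G$ be adjoint of type $C_r$. Then
\[ k(G^F)=s_r-[t^r]\bigl(3t\psi(t^8)\psi(t^2)B(t)-\psi(t^2)\psi(t)B(t^2)\bigr)<s_r. \]
\end{theorem}

\begin{proof}
Let $z$ act on the classes of $Sp(2r,q)$ by multiplication by $-1$. Let $\delta$ act as conjugation by a similarity with non-square multiplier. These are commuting involutions. Write $N(\cdot)$ for the number of fixed classes. The group $PSp(2r,q)$ has index $2$ in $G^F$. It has $(s_r+N(z))/2$ classes, of which $(N(\delta)+N(z\delta))/2$ are $\delta$-stable. By Lemma \ref{basic}(3),
\[ 4k(G^F)=s_r+N(z)+3N(\delta)+3N(z\delta). \]

The involution $\delta$ fixes $\mathbf f$ and multiplies each quadratic form by a non-square. So it fixes a form exactly when its dimension is even. The unipotent classes and the $\delta$-stable unipotent classes are therefore counted by
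\[ \prod_{i\text{ odd}}\frac1{1-t^i}\prod_{j\ge1}\frac{1+t^j}{1-t^j}=\frac{\psi(t)}{E(t)^2}
\quad\text{and}\quad
\prod_{i\text{ odd}}\frac1{1-t^i}\prod_{j\ge1}\frac{1+t^{2j}}{1-t^{2j}}=\prod_{j\ge1}\frac{1+t^{2j}}{1-t^j}. \]
Hence $N(\delta)=[t^r]P(t)\prod_j(1+t^{2j})^2=[t^r]\theta(-t)\psi(t^2)B$. Since $s_r=[t^r]\theta(t)\psi(t^2)B$, we get
\[ s_r-N(\delta)=[t^r]\,4t\psi(t^8)\psi(t^2)B. \]

A class is fixed by $z$ (respectively $z\delta$) exactly when $\mathbf f$ is stable under negation and $g_-=g_+$ (respectively $g_-=\delta g_+$). By \eqref{fseries},
\[ N(z)=N(z\delta)=[t^r]\,\psi(t)P(t^2)\frac{\psi(t^2)}{E(t^2)^2}=[t^r]\,\psi(t^2)\psi(t)B(t^2). \]
This proves the formula. By Lemma \ref{small},
\[ s_r-k(G^F)\ge3b_{r-1}-1.34\cdot1.372\,b_{\lfloor r/2\rfloor}>0. \qedhere \]
\end{proof}

\subsection{Orthogonal groups}\label{orth}

We begin with even $q$, where the isogeny type does not affect $G^F$.

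\begin{theorem}\label{thmDeven}
If $q$ is even and $r\ge4$, then $k(\Omega^\pm(2r,q))<s_r$.
\end{theorem}

\begin{proof}
We have
\[ \psi(t^2)-\tfrac14\bigl(\theta(t)+3\theta(-t)\bigr)=\sum_{j>0\text{ odd}}\bigl(t^{j^2}+t^{j(j+1)}-2t^{(j+1)^2}\bigr)+\sum_{j>0\text{ even}}t^{j(j+1)}. \]
By \eqref{positive}, each summand times $A$ is $\succeq0$. Keep only the summand $j=1$, and put $m=\lfloor r/2\rfloor\le r-2$. Since the coefficients of $E$ are $0$ or $\pm1$, Table 1 gives
\[ s_r-k(\Omega^\pm(2r,q))\ge a_{r-1}+a_{r-2}-2a_{r-4}-(a_0+\cdots+a_m)\ge\tfrac52a_{r-2}-2a_m>0. \qedhere \]
\end{proof}

Now let $q$ be odd and let $V$ be a nondegenerate quadratic space of dimension at least $3$. Let $\sigma$ be the number of classes of $SO(V)$ that split into two classes of $\Omega(V)$. When $-1\in\Omega(V)$, let $\zeta$ be the number of classes $\C$ of $\Omega(V)$ with $-\C=\C$. Exact formulas for $k(\Omega(V))$ are stated in \cite[Theorems 3.18, 3.19]{FG}, with the proofs deferred. We prove directly the estimates that we need.

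\begin{lemma}\label{split}
\begin{enumerate}
\item If $\dim V=2r+1$, then $\sigma\le[t^r]\,\psi(t^4)\psi(t)B(t^2)$.
\item If $\dim V=2r$, then $\sigma\le2[t^r]\,\theta(t^2)\psi(t)B(t^2)$.
\item If $\dim V=2r$ and $-1\in\Omega(V)$, then $\zeta\le4[t^r]\,\theta(t^4)\psi(t)B(t^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the class of $g$ splits, so that its centralizer in $SO(V)$ lies in $\Omega(V)$. We make two observations.

(a) \emph{All blocks of $g$ with eigenvalue other than $\pm1$ have even size.} Suppose there is one of odd size $i$. By Wall's description, $V$ has an orthogonal summand $W\otimes U$ on which $g=g_W\otimes g_U$. Here $W$ and $U$ are quadratic spaces, $g_W\in SO(W)$ is semisimple, and $g_U$ is a single unipotent block of size $i$. The element $g_W$ lies in a maximal torus of $SO(W)$, and the spinor norm is onto on every maximal torus. So $g_W$ commutes with some $h\in SO(W)\setminus\Omega(W)$. As $i$ is odd, $h\otimes1$ has nontrivial spinor norm. Extended by the identity, it centralizes $g$, a contradiction.

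(b) \emph{All nondegenerate $g$-invariant subspaces of odd dimension have the same discriminant.} For such a subspace $W$, let $\iota_W$ be $-1$ on $W$ and $1$ on $W^\perp$. Then $\iota_W\iota_{W'}$ lies in $SO(V)$ and centralizes $g$. Its spinor norm is the product of the discriminants of $W$ and $W'$.

A form of dimension at least $2$ represents every nonzero scalar. So if $m_i\ge2$ in $g_+$ or $g_-$ with $i$ odd, one can split off a block of either discriminant, contrary to (b). Thus $g_+$ and $g_-$ each have distinct odd block sizes, and all the odd blocks share one discriminant. Let $u=t^{1/2}$ record the dimension. By (a) and \eqref{fseries}, the possible Jordan forms, of either determinant, are counted by
\[ E(t^2)^2P(t^2)\cdot\Bigl(E(t^2)^{-1}\prod_{i\text{ odd}}(1+u^i)\Bigr)^2=\theta(u)\psi(t)B(t^2). \]
Recall that $\theta(u)=\theta(t^2)+2u\psi(t^4)$.

If $\dim V$ is odd, then half of these Jordan forms have determinant $1$, as one sees by replacing $g$ with $-g$. The number of odd blocks is odd, so their common discriminant is determined by $V$ and the Jordan form. This proves (1).

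If $\dim V$ is even, then each Jordan form gives at most two classes of $SO(V)$. Indeed, if there is an odd block, there are at most two choices of discriminant, and each gives a single $SO(V)$-class because $\det\iota_W=-1$. If there is no odd block, there is at most one $O(V)$-class. This proves (2).

For (3), a class of $O(V)$ is stable under negation exactly when $\mathbf f$ is stable and $g_-=g_+$. Its determinant is $1$ exactly when $g_+$ has even dimension. The unipotent orthogonal classes are counted by
\[ \prod_{i\text{ odd}}\frac{1+u^i}{1-u^i}\prod_{i\text{ even}}\frac1{1-u^{2i}}=\frac{\theta(u)}{E(u^2)^2}, \]
whose even part is $\theta(u^4)/E(u^2)^2$. Since $g_+$ occurs twice, we replace $u$ by $t$ and multiply by $\psi(t)P(t^2)$. The result is $\theta(t^4)\psi(t)B(t^2)$. Each class of $O(V)$ contains at most four classes of $\Omega(V)$, and (3) follows.
\end{proof}

By Lemma \ref{isog}(1), the next theorem covers all isogeny types, including the spin and half-spin groups.

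\begin{theorem}\label{thmBD}
Let $q$ be odd, and let $G^F$ have type $B_r$ with $r\ge3$, or type $D_r$ or ${}^2D_r$ with $r\ge4$. Then $|Z(\tilde G^F)|\,k(S)<s_r$.
\end{theorem}

\begin{proof}
Put $m=\lfloor r/2\rfloor$, so that $m\le r-2$.

In type $B_r$, Lemma \ref{basic}(3) gives $2k(S)=k(SO(2r+1,q))+3\sigma$. The series $\psi(t)-\psi(t^2)$ is the sum of $t^j(1-t^j)$ over the positive triangular numbers $j$. Also $\psi(t)+\psi(t^2)\succeq2+t$. By \eqref{positive},
\[ \bigl(\psi(t)^2-\psi(t^2)^2\bigr)B\succeq(2+t)t(1-t)B=(2t-t^2-t^3)B. \]
Hence
\[ s_r-k(SO(2r+1,q))\ge(2q-1-1/q)b_{r-2}\ge\tfrac{14}3b_m. \]
Lemmas \ref{split} and \ref{small} give $3\sigma\le3\cdot1.34\cdot1.113\,b_m<4.5b_m$, which settles this case.

Now consider $D_r$ and ${}^2D_r$. The theta identities give
\[ \tfrac14\bigl(\theta(t)^2+3\theta(-t)^2\bigr)=\theta(t^2)^2-2t\psi(t^4)^2. \]
Since $\psi(t)=\sum_{j\in\Z}t^{2j^2+j}$, we also have
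\[ \psi(t)-\theta(t^2)=\sum_{j\ge1}t^{2j^2-j}(1-t^j)^2. \]
By \eqref{positive} and $\psi(t)+\theta(t^2)\succeq2+t$,
\[ \bigl(\psi(t)^2-\theta(t^2)^2+2t\psi(t^4)^2\bigr)B\succeq\bigl((2+t)t(1-t)^2+2t\bigr)B\succeq(4t-3t^2)B. \]
Moreover $|[t^r]E(t)A(t^2)|\le a_0+\cdots+a_m\le b_m$. So Table 1 gives
\begin{equation}\label{gap}
s_r-k(SO^\pm(2r,q))\ge4b_{r-1}-3b_{r-2}-b_m\ge(4q-3)b_{r-2}-b_m.
\end{equation}
If $|Z(\tilde G^F)|=2$, then $SO^\pm(2r,q)=\{\pm1\}\times S$, and \eqref{gap} finishes the proof. Otherwise $|Z(\tilde G^F)|=4$ and $-1\in\Omega^\pm(2r,q)$. Then parts (3) and (4) of Lemma \ref{basic} give
\[ 4k(S)=k(SO^\pm(2r,q))+3\sigma+2\zeta. \]
By Lemmas \ref{split} and \ref{small},
\[ b_m+3\sigma+2\zeta\le\bigl(1+1.34(6\cdot1.692+8\cdot1.223)\bigr)b_m<28b_m. \]
It therefore suffices that $(4q-3)b_{r-2}\ge28b_m$. By \eqref{growth}, this holds if $r\ge7$, or if $r\ge5$ and $q\ge5$. For $q=3$ we have $(b_2,b_3,b_4)=(23,88,317)$, so it also holds for $r=5,6$.

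Finally let $r=4$. Here Lemma \ref{split} gives $\sigma\le2(b_2+2b_1)$ and $\zeta\le4(b_2+2)$. By \eqref{gap},
\[ s_4-4k(S)\ge4b_3-18b_2-12b_1-16=4q^3-6q^2-34q-90, \]
which is positive for $q\ge5$. For $q=3$ the group $S$ is $P\Omega^+(8,3)$. It has $114$ classes \cite{At}, and $4\cdot114<528=s_4$.
\end{proof}

\section{The Exceptional Groups}\label{exceptional}

The data in Table 2 come from \cite{Lu}. The upper bounds are those of \cite[Table 1]{FG}, and hold for both isogeny types.

\medskip
\centerline{{\sc Table 2}\quad Exceptional groups}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||l|}\hline
Group & Class number\\ \hline\hline
${}^2B_2$, ${}^2G_2$, ${}^2F_4$ & $=q^2+3$,\quad $=q^2+8$,\quad $=q^4+4q^2+17$\\ \hline
$G_2$, $q$ even & $=q^2+2q+8$\\ \hline
$G_2$, $q$ odd & $\le q^2+2q+9$\\ \hline
${}^3D_4$ & $\le q^4+q^3+q^2+q+6$\\ \hline
$F_4$, $q$ even & $=q^4+2q^3+6q^2+10q+19$\\ \hline
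$F_4$, $q$ odd & $\le q^4+2q^3+7q^2+15q+31$\\ \hline
$E_6$ & $\le q^6+q^5+2q^4+2q^3+15q^2+21q+60$\\ \hline
${}^2E_6$ & $\le q^6+q^5+2q^4+4q^3+18q^2+26q+62$\\ \hline
$E_7$ & $\le q^7+q^6+2q^5+7q^4+17q^3+35q^2+71q+103$\\ \hline
$E_8$ & $\le q^8+q^7+2q^6+3q^5+10q^4+16q^3+40q^2+67q+112$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{prop}\label{thmExc}
Let $G^F$ be exceptional, and not a Suzuki or Ree group. If $q$ is even, then $k(G_2(q))=s_2+5$ and $k(F_4(q))=s_4+q+12$. In all other cases $k(G^F)<s_r$.
\end{prop}

\begin{proof}
For $G_2$, ${}^3D_4$ and $F_4$, compare Table 2 with \eqref{seven} and \eqref{sodd}. For type $E$, put $x=1/q$. By Lemma \ref{mono} and \eqref{seven},
\[ s_r/q^r\ge1+2x+6x^2+12x^3+22x^4+26x^5+17x^6. \]
Subtract from this the entry of Table 2 divided by $q^r$. In each of the four cases, all positive coefficients of the difference precede all negative ones. So it is enough to check positivity at $x=1/2$. There the displayed polynomial equals $477/64>7$. The four entries give $306/64$, $346/64$, $889/128$ and $1302/256$, all less than $7$.
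\end{proof}

\section{The Minimum Class Number}\label{lower}

In this section $G^F$ is not a Suzuki or Ree group, and $\ell_r=k(PGL(r+1,q))$.

\subsection{Type A}

With $n=r+1$, Proposition \ref{formulaA} gives $\ell_r=\sum_{e\mid(n,q-1)}\phi(e)v^+_{n/e}$. From \eqref{vsum},
\[ v_1^+=1,\quad v_2^+=q+1,\quad v_3^+=q^2+q,\quad v_4^+=q^3+q^2+q,\quad v_5^+=q^4+q^3+q^2-1. \]
It follows that
\begin{equation}\label{lsmall}
\ell_2\le q^2+q+2,\qquad \ell_3\le q^3+q^2+2q+3,\qquad \ell_4\le q^4+q^3+q^2+q,
\end{equation}
and that $\ell_3=14$ for $q=2$.

For $r\ge4$ we use $v_j^+\le q^j/(q-1)$, from \cite{MR}. The terms with $e>1$ have $n/e\le r-2$, and their coefficients total at most $q-2$. Hence
\begin{equation}\label{lbig}
\ell_r\le\frac{q^{r+1}+(q-2)q^{r-2}}{q-1}=q^r+q^{r-1}+2q^{r-2}\qquad(r\ge4).
\end{equation}

\begin{prop}\label{lowA}
If $G$ has type $A_r$, then $k(G^F)\ge\ell_r\ge q^r+q^{r-1}$.
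\end{prop}

\begin{proof}
The hook partitions contribute $q^r+(q-1)(q^{r-2}+\cdots+1)+1=q^r+q^{r-1}$ to $v^+_n$. This gives the second inequality.

Let $\ep=1$. Given $j\mid(n,q-1)$, put $e=(j,m)$ and $d=j/e$. Then $d\mid n/m$, and $\phi(j)\le d\phi(e)\le\phi_2(d)\phi(e)$. So the sum in Proposition \ref{formulaA} dominates the sum for $\ell_r$ term by term.

Let $\ep=-1$, so that $n\ge3$ and $k(G^F)\ge v_n^-$. We have $v_3^-=q^2+q+2$ and $v_4^-=q^3+q^2+3q+2$. For $n\ge5$, the partitions $(1^n)$, $(2,1^{n-2})$ and $(3,1^{n-3})$ give
\[ v_n^-\ge q^r+(q+1)q^{r-2}+(q+1)q^{r-3}. \]
Now use \eqref{lsmall} and \eqref{lbig}.
\end{proof}

\subsection{The other types}

Let $T$ be an $F$-stable maximal torus of $G$, with Weyl group $W$ and real cocharacter space $Y$. Then $F$ acts on $Y$ as $q\gamma$, where $\gamma$ has finite order and normalizes $W$. We identify roots with vectors of $Y$ by an invariant inner product.

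Let $w\in W$ lie in a $\gamma$-stable conjugacy class, and let $Y^w$ be its fixed space. Define $\mu(w)$ to be the average of $\det(q-y\mid Y^w)$ over the elements $y\in W\gamma$ that commute with $w$. Let $\rho(w)$ be the rank of the system of roots fixed by $w$. Part (2) below is a variant of the averaging in Steinberg's count of semisimple classes \cite[\S14]{St}.

\begin{lemma}\label{DLcount}
\begin{enumerate}
\item $k(G^F)\ge\sum_w\mu(w)$, where $w$ runs over representatives of the $\gamma$-stable classes of $W$.
\item $\mu(w)\ge q^{\rho(w)}(q-1)^{\dim Y^w-\rho(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs consisting of an $F$-stable maximal torus and a character of its group of rational points. By \cite[Theorem 6.8]{DL}, pairs that are not $G^F$-conjugate give orthogonal nonzero virtual characters. So $k(G^F)$ is at least the number of classes of pairs.

The classes of tori correspond to the $W$-classes of elements $y\in W\gamma$. The finite torus $T_y$ attached to $y$ has relative Weyl group $C_W(y)$; see \cite[\S3.3]{C}. An element $w\in C_W(y)$ fixes as many characters of $T_y$ as elements. By the orbit counting lemma, the number of classes of pairs is
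\[ \frac1{|W|}\sum_{y\in W\gamma}\ \sum_{w\in C_W(y)}|C_{T_y}(w)|. \]
The group $C_{T_y}(w)$ contains the rational points of the subtorus with cocharacter space $Y^w$. There are $\det(q-y\mid Y^w)$ of these. For $w$ in a $\gamma$-stable class, the relevant $y$ form a coset of $C_W(w)$. Reversing the order of summation gives (1).

For (2), let $Y'$ be the span of the roots fixed by $w$, and let $W'\le C_W(w)$ be generated by their reflections. Write $Y^w=Y'\perp Y''$. Each relevant $y$ preserves both summands, and $W'$ is trivial on $Y''$. For $i>0$, the group $W'$ has no nonzero invariant in $\Lambda^iY'$, since contraction with each root of $W'$ would kill it. So the average of $\det(q-\cdot\mid Y^w)$ over the coset $W'y$ is $q^{\rho(w)}\det(q-y\mid Y'')$. This is at least $q^{\rho(w)}(q-1)^{\dim Y''}$.
\end{proof}

\begin{theorem}\label{thmLow}
If $G$ is not of type $A$, then $k(G^F)\ge\ell_r$.
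\end{theorem}

\begin{proof}
We apply Lemma \ref{DLcount} with a few classes of $W$. The identity contributes at least $q^r$. Outside type $A$, the roots orthogonal to a given root have rank $r-1$. So each $\gamma$-stable class of reflections contributes at least $q^{r-1}$.

\emph{Types $B_r$, $C_r$, $F_4$, $G_2$.} There are two classes of reflections, and $-1\in W$. Thus $k(G^F)\ge q^r+2q^{r-1}+1$. This is at least $\ell_r$ by \eqref{lsmall} and \eqref{lbig}, using $\ell_3=14$ when $q=2$.

In the remaining types there is one class of reflections. For $r\ge5$, by \eqref{lbig}, we need further classes contributing $2q^{r-2}$ in total.

\emph{Type $D_r$, $r\ge5$.} We may take $\gamma$ to be trivial or the sign change of the last coordinate. It then fixes the three non-conjugate elements
\[ s_{e_1-e_2}s_{e_1+e_2},\qquad s_{e_1-e_2}s_{e_3-e_4},\qquad s_{e_1-e_2}s_{e_2-e_3}. \]
Each has $\dim Y^w=r-2$. The first has $\rho=r-2$ and the others have $\rho\ge r-3$. They contribute at least $q^{r-2}+2q^{r-3}(q-1)\ge2q^{r-2}$.

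\emph{Types $E_7$, $E_8$.} Use Coxeter elements of the parabolic subgroups $2A_1$ and $A_2$. The fixed root systems are $D_4+A_1$ and $A_5$ in $E_7$, and $D_6$ and $E_6$ in $E_8$. Each class contributes at least $q^{r-2}$.

\emph{Type $E_6$.} Every class is $\gamma$-stable, as $\gamma\in\pm W$. Use Coxeter elements of $A_2$, $2A_1$, $A_2+A_1$ and $A_3$. The fixed root systems are $2A_2$, $A_3$, $A_2$ and $2A_1$. The contribution is at least $q^4+q^3(q-1)+2q^2(q-1)\ge2q^4$.

\emph{Type $D_4$, including triality.} Let $s$ be a reflection. The classes of $1$, $s$, $-s$ and $-1$ are $\gamma$-stable, and contribute at least $q^4+q^3+q+1$. There is a unique class of elements $w$ of order $3$, and $\dim Y^w=2$. Pairing $y$ with $-y$ shows that $\mu(w)$ is the average of $q^2+\det(y\mid Y^w)$, which is at least $q^2-1$. Hence $k(G^F)\ge q^4+q^3+q^2+q\ge\ell_4$.
\end{proof}

\section{The Optimal Constants and Almost Simple Groups}\label{proofs}

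\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{lowA} together with Theorem \ref{thmLow}. For part (2), type $A$ is Theorem \ref{thmA}. Type $C$, which includes $B_2$ and, for even $q$, all $B_r$, is covered by Subsection \ref{symp}. The other orthogonal types follow from Theorems \ref{thmDeven} and \ref{thmBD} and Lemma \ref{isog}(1). The rest is Proposition \ref{thmExc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constants}]
We start with (4). By Theorem \ref{main} and Lemma \ref{mono}, we only have to compare $c(q)$ with the four exceptions. For even $q$ and $x=1/q$,
\[ c(q)=1+2x+6x^2+x^2\eta(x),\qquad \eta(x)=12x+25x^2+46x^3+86x^4+\cdots, \]
where $\eta$ has positive coefficients. So $k(G^F)/q^r<c(q)$ for $F_4(q)$, $SU(3,2)$ and $SL(3,4)$. For $G_2(q)$ the ratio is $1+2x+8x^2$, and we must compare $\eta(x)$ with $2$. At $x=1/8$ the four displayed terms already add up to more than $2.001$. On the other hand $c(4)<2.25$ gives $\eta(1/4)<6$, and so $\eta(x)<6/4$ for $x\le1/16$. This proves (4).

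For each parity of $q$, both $c(q)$ and $q(c(q)-1)$ are power series in $1/q$ with positive coefficients. So they are largest at $q=2$ or $q=3$. We have $c(3)<c(2)$ and $2(c(2)-1)<\beta$. The exceptional value in (4) and the Suzuki and Ree groups satisfy (1) and (2) by inspection. Hence (1) and (2) hold in general.

The group $G^F$ has at least $q^r$ semisimple classes, with equality when $G$ is simply connected \cite[\S14]{St}. So (2) implies (3). Letting $r\to\infty$ in $Sp(2r,2)$ and $Sp(2r,3)$ shows that the constants are best possible.
\end{proof}

We finish with almost simple groups. The facts about automorphisms that we use are in \cite[\S2.5]{GLS}.

\begin{proof}[Proof of Theorem \ref{almost}]
By Lemma \ref{mono}, it is enough to prove that $k(X)\le15q^r$ when $X\ne Sp(2r,2)$. If the socle is $Sp(4,2)'$, $G_2(2)'$, ${}^2G_2(3)'$ or ${}^2F_4(2)'$, then $k(X)\le29$ by \cite{At}, while $q^r\ge3$. So assume that the socle is $S=\tilde G^F/Z(\tilde G^F)$.

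Put $H=X\cap\Inndiag(S)$, and take $G=\tilde G/K$ as in Lemma \ref{isog}(2). Then $k(H)\le k(G^F)$. Write $q=p^f$, where $f$ is half an odd integer for the Suzuki and Ree groups.

\smallskip
\emph{Case 1: $f>1$.} By Corollary \ref{constants}(4) and Table 2, $k(H)<2.25q^r$.

Call $G$ \emph{special} if it has type $B_2$ or $F_4$ with $p=2$, or type $G_2$ with $p=3$. In that case set $X_0=H=S$ and $f'=2f$. The outer automorphism group is then cyclic of order $f'$, and is generated by an endomorphism with parameter $p^{1/2}$.

If $G$ is not special, set $f'=f$. Let $X_0$ consist of the elements of $X$ induced by automorphisms of the algebraic group $\tilde G$. Then $X/X_0$ embeds in a cyclic group of order $f'$, generated by the field automorphism with parameter $p$. The group $X_0/H$ is trivial if $r=1$, embeds in $S_3$ in type $D_4$, and otherwise has order at most $2$.

Let $x\in X\setminus X_0$. Some generator of $\langle x\rangle$ maps to the $j$th power of the chosen generator of the cyclic group, with $j$ a proper divisor of $f'$. This element is induced by a Steinberg endomorphism $F'$ of $\tilde G$ that commutes with $F$ and has parameter at most $q^{1/2}$. By Lemma \ref{isog}(2), $F'$ acts on $G$. Characters of $H$ inflate to characters of $G^F$. So Lemmas \ref{basic}(2) and \ref{shintani} and Corollary \ref{constants}(1) give
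\[ k_x(H)\le k_{F'}(G^F)\le k(G^{F'})<15.18\,q^{r/2}. \]
At most $k_x(H)$ classes of $X$ meet $xH$. Summing over the cosets of $H$ outside $X_0$, and applying Lemma \ref{basic}(1) to $X_0$, we obtain
\[ k(X)/q^r\le2.25\,k(X_0/H)+15.18\,|X_0:H|\,(f'-1)q^{-r/2}. \]
\begin{itemize}
\item If $r=1$ or $G$ is special, then $X_0=H$ and $(f'-1)q^{-r/2}\le3/4$. The bound is at most $2.25+11.39$.
\item In type $D_4$ we have $(f-1)q^{-2}\le1/16$. The bound is at most $6.75+5.70$.
\item Otherwise $(f-1)q^{-r/2}\le1/4$. The bound is at most $4.5+7.59$.
\end{itemize}
Thus $k(X)<14q^r$.

\smallskip
\emph{Case 2: $q$ is prime.} Now $X/H$ embeds in $S_3$ in type $D_4$, and otherwise has order at most $2$. So $k(X)\le3k(H)$ in type $D_4$, and $k(X)\le2k(H)$ in the other types. If $q\ge5$, then $k(X)\le3c(5)q^r<10q^r$. Assume that $q\le3$.

In type $A$, Theorem \ref{thmA}(2) gives $k(X)<15q^r$. In types $B$ and $C$ we have $X=H$. So either $X=Sp(2r,2)$, or $q=3$ and $k(X)<c(3)q^r$. For the exceptional groups, Table 2 gives $k(H)<7q^r$, and $k(H)<3q^r$ for ${}^3D_4$. This suffices.

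There remain $D_r$ and ${}^2D_r$. Let $q=2$. If $S=\Omega^+(8,2)$, then $k(S)=53$ by Table 1, and $3\cdot53<15\cdot2^4$. Otherwise $X$ is $\Omega^\pm(2r,2)$ or $O^\pm(2r,2)$. Both have at most $15\cdot2^r$ classes by \cite[Theorems 3.21, 3.22]{FG}.

Let $q=3$. If $|Z(\tilde G^F)|=2$, then $|X:S|\le4$. Hence
\[ k(X)\le4k(S)=2k(SO^\pm(2r,3))\le15\cdot3^r, \]
since $k(SO^\pm(2r,3))\le7.5\cdot3^r$ by \cite[Theorem 3.16]{FG}. If $|Z(\tilde G^F)|=4$, then the outer automorphism group of $S$ is dihedral of order $8$, or is $S_4$. Each of its subgroups has at most five classes. By Theorem \ref{thmBD},
\[ k(X)\le5k(S)<\tfrac54s_r<\tfrac54c(3)\,3^r<14\cdot3^r. \qedhere \]
\end{proof}

\end{document}
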